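\documentclass[10pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\d{\delta}
\def\l{\lambda}
\def\a{\alpha}
\def\b{\beta}
\def\s{\sigma}
\def\la{\langle}
\def\ra{\rangle}
\def\CH{\mathbb{C}\mathbb{H}^2}
\def\II{\mathrm{II}}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Hyperplane complements in manifolds of variable negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete finite volume manifold of pinched negative curvature, and let $S$ be totally geodesic of codimension two. We construct complete finite volume metrics of negative curvature on $M\setminus S$, in every dimension and without local symmetry. If $S$ is compact the metric can be chosen $A$-regular, even when $S$ crosses itself orthogonally. If $S$ is compact and embedded it can be chosen with curvature $\le -1$. If $S$ is embedded but not compact a negatively curved metric still exists, but we show that both refinements can fail, already for a totally real surface in a complex hyperbolic $2$-manifold.
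\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a connected complete Riemannian manifold of dimension $n\ge3$ with finite volume and pinched negative sectional curvature, scaled so that $K\le-1$. A closed subset $S\subset M$ is a \emph{normal arrangement} if near each of its points it is a finite union of totally geodesic codimension two submanifolds, called \emph{sheets}, whose normal planes are mutually orthogonal wherever the sheets meet (compare \cite{BH}). It is \emph{embedded} if each of its points lies on only one sheet.

Complete finite volume metrics of negative curvature on $M\setminus S$ were found for real hyperbolic $M$ by Fujiwara \cite{Fujiwara} and Belegradek \cite{BelReal} when $S$ is embedded, and by Abresch and Schroeder \cite{AS} when it has crossings. Belegradek \cite{BelComplex} treated embedded pairs modeled on $(\mathbb{CH}^m,\mathbb{CH}^{m-1})$. Minemyer \cite{Minemyer} settled the remaining locally symmetric case $(\CH,\mathbb H^2)$, producing one metric with $K\le-1$ and another that is $A$-regular with $K<0$. (A metric is \emph{$A$-regular} if its curvature tensor and each of its covariant derivatives are bounded.) These theorems take $S$ compact, and their proofs start from a formula for the symmetric metric; see \cite{CLMM} for a recent account. In variable curvature, Belegradek and Hruska \cite{BH} studied $\pi_1(M\setminus S)$ by methods that do not produce a complete Riemannian metric; see also \cite[Example 19.4 and Question 19.7]{BelSurvey}.

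Our main theorem needs no symmetry.

\begin{theorem}\label{thm:main}
Let $S$ be a normal arrangement in $M$.
\begin{enumerate}
\item If $S$ is compact and embedded, then $M\setminus S$ has a complete finite volume metric with $K\le-1$.
\item If $S$ is compact, then $M\setminus S$ has a complete finite volume $A$-regular metric with $K<0$.
\item If $S$ is embedded, then $M\setminus S$ has a complete finite volume metric with $K<0$.
\end{enumerate}
\end{theorem}

One would like the conclusions of (1) and (2) to hold for every normal arrangement. They do not: none of the hypotheses on $S$ in these two parts can be dropped.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item There are a finite volume complex hyperbolic $2$-manifold $M$ and a properly embedded totally real totally geodesic surface $S\subset M$ of finite area such that no complete finite volume metric on $M\setminus S$ has $K\le-1$, and none has bounded sectional curvature.
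\item There are a closed real hyperbolic $4$-manifold $M$ and a normal arrangement $S$ such that no complete finite volume metric on $M\setminus S$ has $K\le-1$.
\end{enumerate}
\end{theorem}

So the first of these complements carries complete finite volume metrics of negative curvature, and every one of them has $\inf K=-\infty$ and $\sup K=0$. We do not know whether Theorem \ref{thm:main}(3) extends to all arrangements that are noncompact and have crossings.

As in \cite{BelComplex}, $A$-regularity has topological consequences.

\begin{cor}
If $S$ is compact and $n\ge5$, then $\pi_1(M\setminus S)$ satisfies the Borel conjecture. If $S$ is compact and embedded, then $\pi_1(M\setminus S)$ satisfies the Baum--Connes conjecture.
\end{cor}

Indeed, the fundamental group of a complete $A$-regular manifold with $K\le0$ satisfies the first conjecture by \cite[Addendum 0.5]{FJ}. It satisfies the second if it also has the Rapid Decay Property \cite[Corollary 0.0.4]{Lafforgue}, which holds here by \cite[Corollary 1.3]{BH}.

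The paper is arranged as follows. Sections \ref{sec:model} and \ref{sec:curv} introduce a model metric on a sum of plane bundles, whose form is preserved on passing from one stratum of $S$ to the next, and show that it can be drilled. Section \ref{sec:deform} deforms $g$ so that it equals the model near $S$. Parts (1) and (2) of Theorem \ref{thm:main} follow in Section \ref{sec:compact}. Part (3) needs a different construction, given in Section \ref{sec:noncompact}, because $S$ may have no tubular neighborhood of constant width. Sections \ref{sec:obstructions} and \ref{sec:examples} prove Theorem \ref{thm:sharp}.

\begin{remark}
Several ideas are borrowed. The model is a twisted form of the hyperbolic extensions used in \cite{Ontaneda}, and adding one term to the metric for each sheet goes back to \cite{AS}. Lemma \ref{lem:cutoff} is the cutoff behind Gromov's local flexibility lemma \cite{BarHanke}. The smoothing in Subsection \ref{sub:glue} is in the spirit of \cite{Kosovskii}. Belegradek and Hruska \cite{BH} note that $M\setminus S$ has infinite simplicial volume when $n=3$ and $S$ is noncompact. Buyalo \cite{Buyalo} used the $120$-cell to obtain a negatively curved $4$-manifold with an end that is not $\pi_1$-injective, and Theorem \ref{thm:sharp}(2) is a variant of his example.
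\end{remark}

\begin{remark}[Notation]
We write $R(A\wedge B)=K(A,B)\,|A\wedge B|^2$. The norm of a $2$-form is its maximum on orthonormal pairs. Two standard formulas are used repeatedly. If $g_1=g_0-du^2$ and $q=1-|du|_0^2>0$, then the Gauss equation for a spacelike graph gives
\begin{equation}\label{eq:graph}
\Hess_1u=\tfrac1q\Hess_0u,\qquad R_1(A\wedge B)=R_0(A\wedge B)-\tfrac1q\det\big(\Hess_0u|_{A,B}\big).
\end{equation}
For a positive function $\rho$ and a $2$-plane $\s$,
\begin{equation}\label{eq:conf}
K_{\rho^{-2}g}(\s)=\rho^2K_g(\s)+\rho\operatorname{tr}_\s\Hess\rho-|d\rho|^2 .
\end{equation}
\end{remark}

\section{A model metric in cylindrical coordinates}\label{sec:model}

Let $(Z,g_Z)$ be a Riemannian manifold, and let $E=E_1\oplus\dots\oplus E_k$ be a sum of Euclidean plane bundles over $Z$ with metric connections $D$. Write points of $E$ as $y=(y_1,\dots,y_k)$, and use local polar coordinates $(r_j,\theta_j)$ on $E_j$. Then
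\[
|Dy|^2=\sum_j\big(dr_j^2+r_j^2\a_j^2\big),\qquad \a_j=d\theta_j+A_j,\qquad F_j=dA_j,
\]
where $A_j$ is a local $1$-form on $Z$. For $a>0$ the \emph{model metric} on $E$ is
\begin{equation}\label{eq:model}
\l=H^2g_Z+|Dy|^2-\tfrac1a\,dH^2,\qquad H=\sqrt{1+a|y|^2}.
\end{equation}
It does not depend on the order or the orientations of the $E_j$, so the splitting of $E$ need only exist locally. If $\sqrt a\,|y|=\sinh(\sqrt a\,s)$, then
\begin{equation}\label{eq:polar}
\l=ds^2+\cosh^2(\sqrt a\,s)\,g_Z+\tfrac1a\sinh^2(\sqrt a\,s)\,\big|D(y/|y|)\big|^2 .
\end{equation}
Thus $s$ is the distance to the zero section. The zero section is totally geodesic, with induced metric $g_Z$ and normal connection $D$.

\begin{lemma}\label{lem:assoc}
Group the summands as $E=E'\oplus E''$, and let $Z'$ be the total space of $E'$ with its model metric. Put $H''=\sqrt{1+a|y''|^2}$. Then $(y',y'')\mapsto(y'/H'',y'')$ is an isometry from $(E,\l)$ to the pullback of $E''$ to $Z'$, equipped with the model metric of the pulled back connection.
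\end{lemma}

\begin{proof}
Let $z=y'/H''$ and $H'=\sqrt{1+a|z|^2}$. Then $H=H'H''$ and $a\la z,Dz\ra=H'dH'$. Expanding the squares gives
\[
|Dy'|^2-\tfrac1a\,dH^2=(H'')^2\big(|Dz|^2-\tfrac1a(dH')^2\big)-\tfrac1a(dH'')^2 .
\]
Hence $\l=(H'')^2g_{Z'}+|Dy''|^2-\frac1a(dH'')^2$.
\end{proof}

In particular $\{y_j=0\}$ is totally geodesic, its normal planes are the $E_j$-directions, and its normal curvature has norm at most $\sup|F_j|$. Also $r_j$ is a fixed function of the distance to $\{y_j=0\}$.

Fix a smooth nondecreasing function $w_0$ with $w_0(t)=t$ for $t\le\frac12$ and $w_0(t)=1$ for $t\ge2$. For $\e>0$ put $w(r)=w_0(r^2/\e^2)$ and $w_j=w(r_j)$. On the set where all $r_j>0$ we define the \emph{drilled model}
\begin{equation}\label{eq:drilled}
\l_\e=\l+\sum_j\big(w_j^{-1}-1\big)\,dr_j^2 .
\end{equation}

\section{Sectional curvature of $\l_\e$}\label{sec:curv}

The metric that $\l_\e$ induces on a fiber is
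\[
g_1=g_0-\tfrac1a\,dH^2,\qquad\text{where}\quad g_0=\sum_j\big(w_j^{-1}dr_j^2+r_j^2d\theta_j^2\big).
\]
Consider two tangent vectors $X+U$ and $Y+V$, where $U,V$ are vertical and $X,Y$ are horizontal. We identify $X,Y$ with vectors in $TZ$ and measure them by $g_Z$. Put
\begin{gather*}
\omega=X\wedge Y,\qquad \mu=X\otimes V-Y\otimes U,\qquad \nu=U\wedge V,\\
\eta_j=H^{-2}r_j^2\,d\theta_j,\qquad P_j=\eta_j(V)X-\eta_j(U)Y,
\end{gather*}
where $\eta_j$ is regarded as a $1$-form on the fiber.

\begin{lemma}\label{lem:formula}
For $\xi=(X+U)\wedge(Y+V)$,
\[
R_{\l_\e}(\xi)=H^2\big(R_Z(\omega)-|dH|_1^2|\omega|^2\big)-H\,(g_Z\otimes\Hess_1H)(\mu,\mu)+R_1(\nu)+H^2\mathcal E,
\]
where
\begin{align*}
\mathcal E={}&-\frac32\sum_jF_j(X,Y)\,d\eta_j(U,V)-\frac{3}{4H^2}\sum_jr_j^2F_j(X,Y)^2-\sum_j(\nabla_{P_j}F_j)(X,Y)\\
&+\frac14\Big|\sum_jF_j(P_j,\cdot)\Big|^2-\sum_{i,j}(\eta_i\wedge\eta_j)(U,V)\,\la F_i(X,\cdot),F_j(Y,\cdot)\ra .
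\end{align*}
\end{lemma}

\begin{proof}
The structure group acts isometrically on the fiber, so $H^{-2}\l_\e$ is a Riemannian submersion over $g_Z$ with totally geodesic fibers. O'Neill's formulas \cite[9.28]{Besse} say that its curvature on $\xi$ exceeds that of the product $g_Z+H^{-2}g_1$ by
\begin{multline*}
6\la\nabla_U(A_XY),V\ra-3|A_XY|^2+2\la(\nabla_XA)_XY,V\ra-2\la(\nabla_YA)_XY,U\ra\\
+|A_XV-A_YU|^2-4\big(\la A_XU,A_YV\ra-\la A_XV,A_YU\ra\big).
\end{multline*}
Here $X,Y$ are extended as basic fields, and O'Neill's tensor is given by
\[
A_XY=-\tfrac12\sum_jF_j(X,Y)\,\partial_{\theta_j},\qquad A_XU=\tfrac12\sum_j\eta_j(U)F_j(X,\cdot)^\sharp .
\]
Since $\partial_{\theta_j}$ is a Killing field of the fiber with dual form $\eta_j$, the excess equals $\mathcal E$. The differential and the Hessian of $H$ have only vertical components, and these are the same as in the product. So multiplying both metrics by $H^2$ shows that $R_{\l_\e}(\xi)-H^2\mathcal E$ is the curvature of the warped product $H^2g_Z+g_1$. This is the remaining part of the formula.
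\end{proof}

\begin{proposition}\label{prop:negative}
Let $\kappa>0$. Suppose that $K_Z\le-\kappa$, that $|F_j|\le\Lambda$ for all $j$, and that $a\ge2\kappa+36k\Lambda^2/\kappa$.
\begin{enumerate}
\item At points of the zero section, $K_\l\le-\kappa/2$.
\item Let $C\subset Z$ be compact. For all small $\e$, the curvature of $\l_\e$ is negative at every point over $C$ with $0<r_j\le2\e$ for all $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work at the points described in (2), where $H=1+O(\e^2)$. The implied constants may depend on $a$ and $C$. The negative curvature degenerates as $r_j\to0$, and to account for this we measure vertical vectors in the auxiliary metric
\[
\gamma=\sum_j\big(dr_j^2+w_jr_j^2d\theta_j^2\big).
\]
Thus $|\mu|$ and $|\nu|$ are computed from $g_Z$ and $\gamma$. Let $b_j=(dr_j\wedge r_jd\theta_j)(U,V)$, so that $|\nu|^2\ge\sum w_jb_j^2$.

The $j$th factor of $g_0$ has Gauss curvature $K_j=-w'(r_j)/(2r_j)\le0$. On it the Hessian of $r_j^2/2$ is $\big(1+\frac{r_jw'(r_j)}{2w_j}\big)dr_j^2+w_jr_j^2d\theta_j^2$. Therefore $\Hess_0(H^2/2)\ge a\gamma$. Since $dH^2\le a^2|y|^2H^{-2}\gamma$ and $\gamma(\partial_{r_j},\partial_{r_j})\le g_0(\partial_{r_j},\partial_{r_j})$, we get
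\[
\Hess_0H\ge aH^{-3}\gamma,\qquad H^{-2}\le1-\tfrac1a|dH|_0^2\le1 .
\]
For small $\e$, formula \eqref{eq:graph} with $u=H/\sqrt a$ now gives $H\Hess_1H\ge\frac a2\gamma$ and
\[
R_1(\nu)\le\sum_jK_jb_j^2-\frac a2|\nu|^2\le-\frac a4|\nu|^2-\frac a8\sum_jb_j^2 .
\]
The last step holds because, for each $j$, either $w_j\ge\frac12$ or $K_j=-\e^{-2}$.

Next, $|\eta_j|_\gamma\le r_j/\sqrt{w_j}\le3\e$ and $|dH|_\gamma=O(\e)$. Hence
\[
|P_j|\le3\e|\mu|,\qquad (\eta_i\wedge\eta_j)(U,V)=O(\e)|\nu|,\qquad H^2d\eta_j(U,V)=2b_j+O(\e)|\nu| .
\]
Up to an error $O(\e)(|\omega|^2+|\mu|^2+|\nu|^2)$, the term $H^2\mathcal E$ is therefore at most
\[
3\Lambda|\omega|\sum_j|b_j|\le\frac\kappa2|\omega|^2+\frac{9k\Lambda^2}{2\kappa}\sum_jb_j^2\le\frac\kappa2|\omega|^2+\frac a8\sum_jb_j^2 .
\]
Substituting in Lemma \ref{lem:formula} and using $a\ge2\kappa$, we obtain
\[
R_{\l_\e}(\xi)\le\big(-\tfrac\kappa2+O(\e)\big)\big(|\omega|^2+|\mu|^2+|\nu|^2\big).
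\]
This proves (2). Every step remains valid with $w\equiv1$, that is, for $\l$. Letting $\e\to0$ then gives (1) by continuity.
\end{proof}

\section{Deforming the metric to the model near $S$}\label{sec:deform}

On a noncompact manifold, ``arbitrarily small'' will mean smaller than any prescribed positive continuous function.

\begin{lemma}\label{lem:cutoff}
Let $Z$ be a properly embedded submanifold of a Riemannian manifold, and let $\pi$ and $s$ be the projection and the distance to $Z$ in a tubular neighborhood. Let $T$ be a smooth tensor field near $Z$ whose $1$-jet vanishes along $Z$. Then there is a smooth function $\chi$ of $(\pi,s)$ with values in $[0,1]$, equal to $1$ near $Z$ and supported in a prescribed neighborhood of $Z$, such that the $2$-jet of $\chi T$ differs from $\chi$ times the $2$-jet of $T$ by an arbitrarily small amount.
\end{lemma}

\begin{proof}
Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Take a locally finite partition of unity $\{\psi_m\}$ on $Z$ with compact supports, and put $\chi=\sum(\psi_m\circ\pi)\,\zeta(-\d_m\ln s)$. The $m$th summand is supported where $s\le e^{-1/\d_m}\le\d_m$. For $i=1,2$ its $i$th derivative is at most $C_m\d_ms^{-i}$, while $|T|\le C_ms^2$ and $|\nabla T|\le C_ms$ on its support. Now take each $\d_m$ small.
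\end{proof}

Let $Z_k$ be the set of points lying on exactly $k$ sheets of $S$. It is a totally geodesic submanifold, and its normal bundle is locally the sum of the normal bundles $E_1,\dots,E_k$ of these sheets, each of which is parallel. Given $a$, we form the model metric $\l$ from the induced metric and connections. We transfer it to a neighborhood of $Z_k$ by the map
\[
\Phi(y)=\exp\big(s\,y/|y|\big),\qquad \sinh(\sqrt a\,s)=\sqrt a\,|y| ,
\]
which takes $\{y_j=0\}$ to the $j$th sheet. Call the metric \emph{standard} at $p\in Z_k$ if it equals $\l$ near $p$. By Lemma \ref{lem:assoc} and \eqref{eq:polar}, the points at which it is standard form an open subset of $S$.

The normal curvature $F$ of a totally geodesic sheet is given by the Ricci equation
\begin{equation}\label{eq:ricci}
F(X,Y)=\pm\la R(X,Y)e_1,e_2\ra ,
\end{equation}
where $e_1,e_2$ is an orthonormal normal frame. So $\Lambda=1+\sup|F|$ is finite. We fix
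\[
\kappa=3^{-n},\qquad a=2+36n\Lambda^2/\kappa .
\]

\begin{proposition}\label{prop:standard}
Suppose that $S$ is compact or embedded. Then $g$ can be changed in any given neighborhood of $S$, by an arbitrarily $C^0$-small amount, to a negatively curved metric for which
\begin{enumerate}
\item $S$ is a normal arrangement, and the metric is standard at every point of $S$;
\item $K\le-\kappa$ at points of $S$, and $|F|\le\Lambda$ on every sheet.
\end{enumerate}
If $S$ is embedded, its induced metric is unchanged.
\end{proposition}

\begin{proof}
We treat the strata $Z_k$ in decreasing order of $k$. There are fewer than $n$ steps. Each step will divide the curvature bound along $S$ by $3$ and raise $\sup|F|$ by less than $1/n$.

Suppose that $g$ is standard along $Z_l$ for all $l>k$, and that $K\le-\kappa'$ along $S$, where $\kappa\le\kappa'\le1$. Put $Z=Z_k$ and $T=\l-g$. As $Z$ is totally geodesic, both metrics have the form $g_Z+|Dy|^2+O(|y|^2)$. So Lemma \ref{lem:cutoff} applies in the complement of the deeper strata, and we set
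\[
g'=g+\chi T .
\]
If $S$ is embedded, then $Z=S$ is closed in $M$. If $S$ is compact, then by openness $T$ vanishes near all points of $Z$ outside a compact subset of $Z$, and we can arrange that $\chi T$ has compact support away from the deeper strata. In either case $g'$ is a smooth metric on $M$.

Along $Z$ the metrics $g'$ and $g$ have the same $1$-jet. The identity $g(\partial_s,\cdot)=ds$ also holds for $\l$, hence for $g'$, so the radial curves are still unit speed geodesics. Thus $g'$ determines the same $\Phi$ and $\l$ as $g$, and it is standard along $Z$.

Consider a sheet $S_j$. Along a geodesic $c$ in $S_j$, the normal bundle of $S_j$ is parallel and invariant under $R(\cdot,\dot c)\dot c$. So a Jacobi field with $J(0)=0$ and $J'(0)\in E_j$ stays normal to $S_j$. This shows that $g$ and $\l$, and hence $g'$, have the same normal planes along $S_j$. In particular the sheets remain orthogonal. Let $e$ be a vector field that is normal along $S_j$. There $e$ is an $E_j$-direction, so $e(\chi)=0$. Consequently
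\[
\mathcal L_eg'=(1-\chi)\mathcal L_eg+\chi\mathcal L_e\l=0\quad\text{on }TS_j ,
\]
and $S_j$ remains totally geodesic.

Finally, the curvature tensor is affine in the second derivatives of the metric. On the support of $\chi$, the curvature tensor of $g'$ is therefore arbitrarily close to $(1-\chi)R_g+\chi R_\l$. By Proposition \ref{prop:negative}(1), we have $K_{g'}\le-\kappa'/3$ there if the support is thin enough. The normal curvatures of the sheets for $\l$ are bounded by those for $g$ along $Z$. So \eqref{eq:ricci} gives the required bound on $\sup|F|$.
\end{proof}

\section{Constructing the metrics when $S$ is compact}\label{sec:compact}

\subsection{An $A$-regular metric with negative curvature}
We first reduce to the case that $g$ is $A$-regular. The Ricci flow $g_t$ starting at $g$ exists for a short time and is smooth up to $t=0$. For $t>0$ it is $A$-regular and bi-Lipschitz to $g$ \cite{Shi}, and $\sup K_{g_t}\le\sup K_g+Ct$ \cite{Kapovitch}. Let $\zeta$ be a compactly supported cutoff equal to $1$ near $S$. We replace $g$ by a multiple of $\zeta g+(1-\zeta)g_t$ with $t$ small.

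Now apply Proposition \ref{prop:standard} in a relatively compact neighborhood of $S$, and call the result $g$ again. Cover $S$ by finitely many relatively compact open sets whose closures lie in charts where $g$ is a model metric. On these sets define
\[
g_\e=g+\sum_j\big(w(r_j)^{-1}-1\big)\,dr_j^2 ,
\]
and put $g_\e=g$ elsewhere. The $j$th term is determined by the distance to the $j$th sheet and vanishes for $r_j\ge\sqrt2\,\e$. So $g_\e$ is a well defined metric on $M\setminus S$ for small $\e$.

At a point of one of these sets, let $E''$ be the sum of those $E_j$ with $r_j\le2\e$. If there are none, then $g_\e=g$ nearby. Otherwise Lemma \ref{lem:assoc} identifies $g_\e$ nearby with the drilled model over $Z'=\{y''=0\}$, and the point lies over a compact subset of $Z'$ that does not depend on $\e$. Since $Z'\subset S$ is totally geodesic, Proposition \ref{prop:negative}(2) applies. Only finitely many $Z'$ occur, so $g_\e$ has negative curvature for small $\e$. Fix such an $\e$.

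Let $p\in Z_k$, and choose coordinates $x$ on $Z_k$ near $p$. On a neighborhood of $p$ where all $r_j\le\e/2$, use the frame
\[
X_i=\partial_{x_i}-\sum_jA_j(\partial_{x_i})\,\partial_{\theta_j},\qquad U_j=r_j\,\partial_{r_j},\qquad V_j=r_j^{-1}\partial_{\theta_j}.
\]
Its only nonzero inner products are
\[
\la X_i,X_l\ra=H^2(g_Z)_{il},\qquad \la U_i,U_j\ra=\e^2\d_{ij}-aH^{-2}r_i^2r_j^2,\qquad \la V_j,V_j\ra=1,
\]
and its only nonzero brackets are
\[
[X_i,X_l]=-\sum_jr_jF_j(\partial_{x_i},\partial_{x_l})V_j,\qquad [U_j,V_j]=-V_j .
\]
All these coefficients lie in the algebra of functions of $(x,r_1,\dots,r_k)$ that are smooth up to $r_j=0$. The frame preserves this algebra, and its Gram matrix is positive definite at $p$. By the Koszul formula, the components of every $\nabla^mR$ lie in the algebra. They are thus bounded on a neighborhood of $p$ that does not depend on $m$. As $S$ is compact, $g_\e$ is $A$-regular.

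In the same neighborhood the volume form is a bounded multiple of $dx\prod dr_j\,d\theta_j$, so the volume is finite. Moreover $g_\e\ge g$ everywhere, and each $d\ln r_j$ has bounded norm near $p$, so $g_\e$ is complete. This proves Theorem \ref{thm:main}(2). \qed

\subsection{A metric with curvature bounded above by a negative constant}
Suppose that $S$ is also embedded. Near $S$ we can write
\[
g_\e=du^2+H^2g_S+r^2\a^2 ,
\]
where $u\to\infty$ at $S$, and $r$ and $H$ are decreasing functions of $u$. Thus $|du|=1$ and $\Hess u\le0$ near $S$. Extend $u$ from a smaller neighborhood to a smooth nonnegative function on $M\setminus S$ that vanishes outside a compact neighborhood of $S$. Consider $(1+\d u)^{-2}g_\e$.

By \eqref{eq:conf} its curvature is at most $-\d^2$ near $S$. Outside a compact subset of $M$ it is at most $-1$. What remains is a compact subset of $M\setminus S$ that does not depend on $\d$, and there the curvature is negative for small $\d>0$. The volume has not increased, and the metric is complete because $\int^\infty du/(1+\d u)=\infty$. Rescaling proves Theorem \ref{thm:main}(1). \qed

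\section{Constructing the metric when $S$ is not compact}\label{sec:noncompact}

Here $S$ is embedded and noncompact. By Proposition \ref{prop:standard} we may assume that
\[
g=ds^2+\cosh^2(\sqrt a\,s)\,g_S+r^2\a^2,\qquad r=\sinh(\sqrt a\,s)/\sqrt a ,
\]
on a tube $\{s<\e_0(x)\}$, where $K_S\le-1$. We have no control on how fast the positive function $\e_0\le1$ decays. The plan is to extend the base of this circle bundle past $s=0$ so that it carries a proper strictly convex function. A very rapidly decaying function of the latter will serve as the radius of the circles.

\subsection{Two lemmas}
Consider a circle bundle over a negatively curved manifold $(Q,\bar g)$, with connection form $\a$ and curvature $F$, both defined up to sign. Let $-\bar\kappa$ be the pointwise maximum of $K_{\bar g}$. For a function $v$ on $Q$ put
\[
\Theta(v)=\Big(\frac{|F|^2}{4}+\frac{|\nabla F|^2}{2\bar\kappa}\Big)v^2+\frac{9|F|^2}{2\bar\kappa}\,|dv|^2 .
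\]

\begin{lemma}\label{lem:circle}
If $v>0$ and $\Hess v>v\,\Theta(v)\,\bar g$, then $\bar g+v^2\a^2$ has negative curvature.
\end{lemma}

\begin{proof}
Every $2$-plane has an orthonormal basis $X$, $c_1Y+c_2e$, where $X,Y$ are horizontal and orthonormal and $e$ is a unit vertical vector. By \cite[9.28]{Besse} its curvature is
\begin{multline*}
c_1^2\Big(K_{\bar g}(X,Y)-\tfrac34v^2F(X,Y)^2\Big)-c_1c_2\Big(v(\nabla_XF)(X,Y)+3\,dv(X)F(X,Y)\Big)\\
-c_2^2\Big(v^{-1}\Hess v(X,X)-\tfrac14v^2|F(X,\cdot)|^2\Big).
\end{multline*}
The hypothesis makes this quadratic form in $(c_1,c_2)$ negative definite.
\end{proof}

\begin{lemma}\label{lem:small}
There are smooth functions $\phi$ on $\R$ with $0<\phi\le\phi'\le\phi''$ such that $\phi''$ is arbitrarily small on $(-\infty,2]$.
\end{lemma}

\begin{proof}
Take $\phi''=e^tq(t)$, with $q$ positive, nondecreasing and small enough, and integrate twice from $-\infty$.
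\end{proof}

\subsection{The outer region}
Outside a compact set, $M$ is a finite disjoint union of horoball quotients with compact cross-sections \cite{Eberlein}. The depth $\tau$ in a horoball is a $C^2$ function, and $-\Hess\tau$ lies between two positive multiples of $g-d\tau^2$ \cite{HI}. (Here we use the original metric, which induces the same $g_S$.) So $\tau-e^{-\tau}$ has bounded gradient and bounded negative definite Hessian. We extend it over $M$, smooth it, normalize it and restrict it to $S$. This yields a smooth proper function $\b_0:S\to[0,\infty)$ and a compact set $C\subset S$ such that
\[
|d\b_0|\le1,\qquad|\Hess\b_0|\le1,\qquad\Hess\b_0<0\ \text{ on the closure of }S\setminus C .
\]

Let $\Omega=\{(x,s)\in S\times\R:|s|<\e_0(x)\}$. The metric $ds^2+\cosh^2(\sqrt a\,s)g_S$ has $K\le-1$. For this metric $4\Theta(r)\le18\Lambda^2<a/2$ along $s=0$, and we shrink $\e_0$ so that $4\Theta(r)<a/2$ on $\Omega$. Choose a smooth compactly supported $\psi:\Omega\to[0,1]$ that equals $1$ on $C\times\{0\}$, and put
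\[
g^+=ds^2+G\,g_S,\qquad G=\cosh^2(\sqrt a\,s)+8\d s\psi .
\]
For small $\d>0$ we have $K_{g^+}\le-\frac12$, and still $4\Theta(r)<a/2$. Also $\Hess r=ar\,ds^2+\frac12r'G_s\,g_S$, and $\psi\ge0$ gives $G_s\ge2arr'-O(\d)r$ for $s\ge0$. Hence for small $\d$
\begin{equation}\label{eq:outer}
\Hess r\ge\tfrac a2\,r\,g^+>4r\,\Theta(r)\,g^+\qquad\text{where }s>0 .
\end{equation}
The hypersurface $s=0$ has induced metric $g_S$ and second fundamental form $\II^+=\frac12\partial_sg^+=4\d\psi\,g_S$.

\subsection{The inner region}
Put $\b=\d\b_0$. By Lemma \ref{lem:small} and the properness of $\b$, there is $h=1+\phi$ with $\phi''<\d$ on $(-\infty,0]$ and
\begin{equation}\label{eq:h}
h'(-\b)\,g_S<-\Hess\b\qquad\text{on }S\setminus C .
\end{equation}
By \eqref{eq:graph} and \eqref{eq:conf}, the metric $g'=h(-\b)^{-2}(g_S-d\b^2)$ has curvature at most $-1+O(\d)$. So for small $\d$ the warped product
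\[
g^-=dt^2+h(t)^2g'
\]
on $S\times\R$ is negatively curved. Since $\Hess t=\frac{h'}{h}(g^--dt^2)$, the function $e^t$ is strictly convex, meaning that its Hessian is positive definite.

Let $Q^-=\{(x,t):t\le-\b(x)\}$. The function $t$ is proper on $Q^-$, and the metric induced on $\partial Q^-\cong S$ is exactly $g_S$. Let $s$ be the signed distance to $\partial Q^-$, negative inside. Along $\partial Q^-$ we have $t=-\b$ and $t_s=\sqrt{1-|d\b|^2}$. Comparing the ambient and the intrinsic Hessians of $t$ shows that $\II^-=\frac12\partial_sg^-$ satisfies
\[
t_s\,\II^-=\Hess_{g^-}t\,|_{T\partial Q^-}+\Hess_{g_S}\b .
\]
Thus $|\II^-|<3\d$, and $\II^-<0$ off $C$ by \eqref{eq:h}. The jump $\Delta=\II^+-\II^-$ therefore satisfies
\begin{equation}\label{eq:jump}
0<\Delta\le7\d\,g_S .
\end{equation}

By uniqueness of collars, we can identify $Q^-$ with $S\times(-\infty,0]$ by a diffeomorphism that agrees with the Fermi coordinates $(x,s)$ near the boundary. Put $Q=\{(x,s):s<\e_0(x)\}$, and pull back the circle bundle and $\a$ from $S$ to $Q$. Both $g^+$ and $g^-$ are now defined near $s=0$.

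\subsection{Gluing the two regions}\label{sub:glue}

\begin{proposition}\label{prop:glue}
For small $\d$ there is a negatively curved metric $\bar g$ on $Q$ with $\bar g=g^+$ for $s\ge0$ and $\bar g\ge\frac12g^-$ on $Q^-$. Moreover, near $Q^-$ there is a strictly $\bar g$-convex function $f$ with $e^t\le f\le2e^t$.
\end{proposition}

\begin{proof}
For a constant $p\in[0,1]$ let $g_p=(1-p)g^-+pg^+$. Along $s=0$ the metrics $g^\pm$ agree, and their first derivatives differ by $2\,ds\otimes\Delta$. Curvature is linear in the second derivatives plus quadratic in the first. So along $s=0$, for small $\d$, \eqref{eq:jump} gives
\begin{equation}\label{eq:gp}
K_{g_p}\le(1-p)K_{g^-}-\tfrac p2+p(1-p)\,O(\d^2)<0 .
\end{equation}

Let $f=e^t+\chi A(x)s^2$, where $A$ is a positive smooth function and $\chi$ is given by Lemma \ref{lem:cutoff} for $T=As^2$. Whatever $A$ is, we can choose $\chi$ so that $f$ is strictly $g^-$-convex and $f\le2e^t$. Along $s=0$ the $1$-jet of $f$ does not depend on $A$, and $f_s>0$. There the $g_p$-Hessian of $f$ on a vector $c\,\partial_s+X$, with $X\in TS$, exceeds the $g^-$-Hessian of $e^t$ by
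\[
2Ac^2+p\big(f_s\,\Delta(X,X)-2c\,\Delta(X,\nabla^Sf)\big).
\]
We take $2A\ge\Delta(\nabla^Sf,\nabla^Sf)/f_s$, which makes this nonnegative. Then $f$ is strictly convex along $s=0$ for every $g_p$.

Near $s=0$ write $g^+-g^-=sT$. Then $T(\partial_s,\cdot)=0$ and $T=2\Delta$ at $s=0$. Cut $T$ off outside a thin neighborhood of $s=0$, so that $T\ge0$ everywhere. Let $\rho_0$ be a smooth convex function with $\rho_0(z)=-1$ for $z\le-2$ and $\rho_0(z)=z$ for $z\ge-\frac12$. Let $\ell$ be a positive function on $S$ with arbitrarily small $2$-jet. On $Q^-$ define
\[
\bar g=g^-+\rho\,T,\qquad\rho=\ell\,\rho_0(s/\ell).
\]
This equals $g^+$ near $s=0$, and we extend it by $g^+$. Where $s\le-2\ell$ it is the arbitrarily $C^2$-small perturbation $g^--\ell T$ of $g^-$.

Consider a point with $-2\ell\le s\le0$, and put $z=s/\ell$, $p=\rho_0'(z)$ and $\vartheta=ds-z\,d\ell$. In local coordinates, up to arbitrarily small errors, $\rho$ has value $0$, first derivative $p\,ds$ and second derivative $\ell^{-1}\rho_0''(z)\,\vartheta\otimes\vartheta$. So the $2$-jet of $\bar g$ is the sum of three terms: the $2$-jet of $g_p$, an arbitrarily small error, and the term $\ell^{-1}\rho_0''\,\vartheta\otimes\vartheta\otimes T$ in the second derivatives. The last term changes $R(X\wedge Y)$ by exactly
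\[
-\frac{\rho_0''(z)}{2\ell}\,T(\xi,\xi)\le0,\qquad\xi=\vartheta(X)Y-\vartheta(Y)X .
\]
So $K_{\bar g}<0$ by \eqref{eq:gp}. The Hessian of $f$ involves only the $1$-jet of the metric, so $f$ is strictly $\bar g$-convex on $Q^-$, and hence near $Q^-$.
\end{proof}

\subsection{Bending the radius of the circles}
Choose a positive function $\e_1<\e_0$ such that $f$ is defined and strictly convex on $Q_1=\{s\le\e_1(x)\}$. Then $\ln f:Q_1\to(-\infty,2]$ is proper. Put $v_1=r$ and $v_2=\phi(\ln f)$, with a new $\phi$ from Lemma \ref{lem:small}. We have
\[
\Hess v_2=\phi'\,\frac{\Hess f}{f}+(\phi''-\phi')\frac{df^2}{f^2}\ge v_2\,\frac{\Hess f}{f}.
\]
The positive definite form $f^{-1}\Hess f$ does not depend on $\phi$, whereas $v_2$ and $|dv_2|$ can be made arbitrarily small, by properness. So we can arrange that on $Q_1$
\begin{equation}\label{eq:inner}
\Hess v_2>4v_2\Theta(v_2)\,\bar g,\qquad v_2<\tfrac12\,r(\e_1(x)),\qquad\int_{Q_1}v_2\,d\mathrm{vol}_{\bar g}<\infty .
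\end{equation}

Let $m$ be a smooth convex function with $m(z)=1$ for $z\le\frac12$ and $m(z)=z$ for $z\ge\frac32$. Define $v=v_2\,m(v_1/v_2)$ on $Q_1$. Then $v=v_2$ for $s\le0$. Also $v=r$ near $s=\e_1$, and we extend $v$ by $r$.

Where $\frac12\le v_1/v_2\le\frac32$ we have $v\le2v_1$ and $v\le2v_2$. The function $v$ is convex and homogeneous of degree one in $(v_1,v_2)$, with partial derivatives $p_1,p_2\in[0,1]$. Hence $v=\sum p_iv_i$ and $dv=\sum p_i\,dv_i$, so that $\Theta(v)\le2\sum p_i\Theta(v_i)$. By \eqref{eq:outer} and \eqref{eq:inner},
\[
\Hess v\ge\sum p_i\Hess v_i>4\sum p_iv_i\Theta(v_i)\,\bar g\ge v\,\Theta(v)\,\bar g .
\]
Elsewhere $v$ is $v_1$ or $v_2$, and the same conclusion is immediate. By Lemma \ref{lem:circle}, the metric $\bar g+v^2\a^2$ is negatively curved.

Near the outer edge of the tube this metric equals $g$, so it extends by $g$. The resulting manifold is obtained from $M$ by replacing $S$ with its unit normal bundle and attaching an open collar. It is therefore diffeomorphic to $M\setminus S$. Its volume is finite by \eqref{eq:inner}, since $v\le r+2v_2$ for $0\le s\le\e_1$.

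For completeness, map this manifold to $M\times\R$ as follows. Outside the part over $Q^-$, use the natural map to $M\times\{0\}$. Over $Q^-$, use $(x,t)\mapsto(x,t+\b(x))$. This map is continuous and proper. It stretches lengths by a bounded factor, because $v\ge r$ and $\bar g\ge\frac12g^-$ on $Q^-$. So the metric is complete, which proves Theorem \ref{thm:main}(3). \qed

\section{Two obstructions}\label{sec:obstructions}

\begin{lemma}\label{lem:injective}
Let $W$ be a compact $4$-manifold whose interior has a complete finite volume metric with $K\le-1$. Let $B$ be a component of $\partial W$ that is a union of circle bundles over surfaces, glued along boundary tori. Suppose that all the fibers are nontrivial in $\pi_1W$, and that the image $P$ of $\pi_1B$ in $\pi_1W$ is not cyclic. Then $\pi_1B\to\pi_1W$ is injective.
\end{lemma}

\begin{proof}
Let $X$ be the universal cover of the interior of $W$. A nontrivial deck transformation is either hyperbolic, with two fixed points at infinity, or parabolic, with one fixed point whose horospheres it preserves \cite{BGS}. Commuting nontrivial elements have the same fixed set.

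Take the $P$-invariant component of the preimage of $B$. Each of its pieces determines a fiber element up to inversion, and the elements of adjacent pieces commute. So they all have the same fixed set, and $P$ preserves this set. If it had two points, then $P$ would act freely and properly on a geodesic and would be cyclic. So it is one point $\xi$, fixed by a parabolic $z\in P$.

Suppose that $c\in P$ is hyperbolic, say with attracting point $\xi$. The elements $c^{-m}zc^m$, $m\ge0$, move a point of its axis a bounded distance. By discreteness $z$ commutes with a nonzero power of $c$, which is impossible. Thus $P$ preserves the horospheres at $\xi$, and $X/P\cong Y\times\R$ with $Y$ a horosphere quotient. The flow away from $\xi$ does not decrease volume, so $X/P$ has infinite volume.

The end $B\times[0,\infty)$ lifts to a closed neighborhood of an end of $X/P$, and this neighborhood has finite volume. So $X/P$ has another end, which forces $Y$ to be compact. For a suitable ray $I\subset\R$ and large $T$ we then have $B\times\{T\}\subset Y\times I\subset B\times[0,\infty)$. Hence $\pi_1B$ injects into $\pi_1Y=P$.
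\end{proof}

The second obstruction is due to Gromov \cite{Gromov}. If the interior of a compact orientable manifold $W$ has a complete finite volume metric of bounded curvature, then it has finite simplicial volume, and consequently $\|\partial W\|=0$. For $3$-manifolds, simplicial volume is additive under gluing along incompressible tori and positive on hyperbolic pieces \cite{Gromov,Soma}. The next lemma provides such a piece.

\begin{lemma}\label{lem:nil}
Let $N$ be an oriented circle bundle over $T^2$ with nonzero Euler number. Let $\Sigma\subset N$ be a nonempty link whose components project to nonzero classes in $H_1(T^2)$. Then the exterior of $\Sigma$ is irreducible, with incompressible boundary. If two of these classes are linearly independent, then it has a hyperbolic JSJ piece.
\end{lemma}

\begin{proof}
The exterior is irreducible because $N$ is irreducible and no component of $\Sigma$ lies in a ball. It is not a solid torus, since its fundamental group surjects onto $\pi_1N$. So its boundary is incompressible.

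Suppose that two classes are independent. Every $\Z^2$ in $\pi_1N$ has finite index in the fundamental group of a vertical torus. So an incompressible torus in $N$ is homologous to a nonzero multiple of a vertical torus, and it has nonzero intersection number with some component of $\Sigma$. Therefore all JSJ tori and boundary tori of the exterior are compressible in $N$. Each of them thus bounds a \emph{small side} in $N$: either a solid torus or a region contained in a ball. For a boundary torus we choose the tubular neighborhood as its small side.

The dual graph of these tori in $N$ is a finite tree. Orient each edge away from its small side and take a sink. This is a JSJ piece $Y$ all of whose complementary regions in $N$ are small sides. By van Kampen's theorem, $\pi_1N$ is obtained from $\pi_1Y$ by killing some peripheral elements.

Assume that $Y$ is Seifert fibered. Its regular fiber generates a cyclic normal subgroup of $\pi_1N$. Such a subgroup is central, so the fiber maps to zero in $H_1(T^2)$. A complementary region that contains a component of $\Sigma$ must be a solid torus whose core is nonzero in $H_1(T^2)$. The fiber is homotopic to a power of this core, and so it is trivial in $\pi_1N$. Thus $\pi_1N$ is obtained from the group of the base orbifold of $Y$ by killing powers of boundary loops. It is then a $2$-orbifold group, which is impossible for a group of cohomological dimension $3$. By geometrization, $Y$ is hyperbolic.
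\end{proof}

\section{Constructing the examples}\label{sec:examples}

\subsection{Six totally real planes}
Use the Hermitian form $|z_3|^2-2\operatorname{Im}(z_1\bar z_2)$. In the coordinates $z=z_1/z_2$ and $u=z_3/z_2$ we have $\CH=\{2\operatorname{Im}z>|u|^2\}$. The matrices in $GL_3(\Z[i])$ that preserve the form make up a lattice $\Gamma(1)$. We define six antilinear involutions $\s_j$ of $\Z[i]^3$ that preserve the form. The fixed set $R_j\subset\CH$ of $\s_j$ is a totally real totally geodesic plane.

The complex line $L=\{u=0\}$ is an upper half plane. Let $\mathcal P\subset L$ be the ideal quadrilateral with vertices $\infty,1,0,-1$. These are represented by
\[
e_0=(1,0),\quad e_1=(1,1),\quad e_2=(0,1),\quad e_3=(-1,1),
\]
with indices modulo $4$. Consecutive vectors form a basis of $\Z^2$. For $1\le j\le4$ define $A_j\in GL_2(\Z)$ by $A_je_i=(-1)^ie_i$ for $i=j-1,j$. Let $\s_j$ be complex conjugation followed by $A_j\oplus1$. It preserves $L$ and acts there as the reflection in a side of $\mathcal P$. For adjacent sides, $A_iA_j\ne I$ has determinant $1$ and a fixed vector, so $\s_i\s_j$ is a nontrivial unipotent. For opposite sides $\s_i\s_j$ is loxodromic.

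Next consider the involutions
\[
(z,u)\mapsto(-\bar z,\bar u),\qquad(z,u)\mapsto(2-\bar z,-\bar u).
\]
Their product has infinite order. Their fixed planes are both asymptotic to the cusp point $\infty$, and they project to perpendicular lines in the $u$-plane. Let $\s_5,\s_6$ be their conjugates by one element of $\Gamma(1)$, chosen so that the closures of $R_5,R_6$ miss those of $L,R_1,\dots,R_4$. A high power of a suitable loxodromic element will do, since the pairs of loxodromic fixed points of a lattice are dense. For $i\le4<j$ the product $\s_i\s_j$ translates the common perpendicular of $R_i$ and $R_j$, so it is loxodromic.

The $\Gamma(1)$-translates of the six planes form a locally finite family, as their involutions lie in a discrete group. Cusp groups act cocompactly on horospheres. Hence, for sufficiently small invariant horoballs, a plane of the family that meets a horoball is asymptotic to its center. It follows that only finitely many planes of the family meet $\mathcal P$.

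\subsection{A congruence cover}
Let $\Gamma$ be the principal congruence subgroup of $\Gamma(1)$ of level $m\in\mathbb N$. For $\gamma\in\Gamma$ we have $\gamma\s_j\gamma^{-1}\equiv\s_j$ modulo $m$. Let $d$ be a common multiple of the orders of the torsion elements of $GL_3(\Z[i])$. For large $m$ the following hold.
\begin{enumerate}
\item[(a)] A non-loxodromic element of $\Gamma(1)$ that is congruent to $\s_i\s_j$ modulo $m$ has the same characteristic polynomial as $\s_i\s_j$. Here $i=j$ is allowed.
\item[(b)] $(\s_i\s_j)^d\not\equiv I$ modulo $m$ for $i\ne j$.
\item[(c)] No plane $\gamma R_j$ with $\gamma\in\Gamma$ meets $\mathcal P$, other than $R_1,\dots,R_4$.
\end{enumerate}
For (a), the eigenvalues of a non-loxodromic element have modulus one, so only finitely many characteristic polynomials occur. Property (b) holds because these products have infinite order. For (c), only finitely many involutions must be excluded, and none of them equals any $\s_j$.

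By (a), every non-loxodromic element of $\Gamma$ is unipotent. So $M=\CH/\Gamma$ is a manifold, and its cusp cross-sections are circle bundles as in Lemma \ref{lem:nil}. Let $S$ be the image of $R_1\cup\dots\cup R_6$.

Take two planes $\gamma R_i$ and $\gamma'R_j$ with $\gamma,\gamma'\in\Gamma$, and let $c\equiv\s_i\s_j$ be the product of their involutions. If the planes meet, then $c$ has finite order. So $i=j$ by (b), and then $c=I$ by (a), and the planes coincide. Thus $S$ is properly embedded. In each small cusp $N\times[0,\infty)$ it has the form $\Sigma\times[0,\infty)$ for a possibly empty link $\Sigma$, and so it has finite area.

Place a cusp point at $\infty$. A plane asymptotic to it meets each horosphere in a curve that projects bijectively onto a line in the $u$-plane, and its involution induces the reflection in that line. So each component of $\Sigma$ has nonzero class in $H_1(T^2)$, pointing along the corresponding line. Suppose that $\gamma R_i$ and $\gamma'R_j$ are both asymptotic to this point and that $i\le4$. Then $c$ preserves the horospheres, so it is not loxodromic. By (a), we have $j\le4$ and $c$ is unipotent. So $c$ translates the $u$-plane, and \emph{the two lines are parallel}.

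\subsection{Proof of Theorem \ref{thm:sharp}(1)}
Remove from $M$ small open cusps and a thin open tube about $S$. The result is a compact manifold $W$ with interior diffeomorphic to $M\setminus S$. Its boundary consists of circle bundles over the truncated components of $S$ and of the exteriors of the links $\Sigma$. These are glued along incompressible tori.

At the cusp shared by $R_5$ and $R_6$ the link has two independent classes. By Lemma \ref{lem:nil}, $\|\partial W\|>0$. So $M\setminus S$ has no complete finite volume metric of bounded curvature.

Let $B$ be the component of $\partial W$ that runs along the image of $R_1$. By the preceding subsection, only translates of $R_1,\dots,R_4$ contribute to $B$, and in each of its cusps all the lines are parallel. Such a cross-section $N$ fibers over the circle, with vertical tori as fibers, so that each component of $\Sigma$ is an essential curve in a fiber. Cut $N$ along fibers that miss $\Sigma$, so that each piece has exactly one fiber meeting $\Sigma$. The exterior of $\Sigma$ in each piece is then the product of a surface and a circle parallel to a component of $\Sigma$. This circle is nontrivial in $\pi_1M$. The fibers of the other pieces of $B$ are meridians of $S$. They are nontrivial in $\pi_1W$, because a lifted meridian links its plane in $\CH$. The image of $\pi_1B$ in $\pi_1M$ contains a cusp group, so it is not cyclic.

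Let $\widetilde W\subset\CH$ be the preimage of $W$. By (c), if the cusps and the tube are small enough, then $\mathcal P\cap\widetilde W$ is an octagon whose boundary runs alternately along four tubes and four horospheres. This loop crosses exactly once the surface in which the tube about $R_1$ meets the horosphere at $\infty$. So it is essential in $\partial\widetilde W$, although it bounds a disk in $\widetilde W$. Hence $\pi_1B\to\pi_1W$ is not injective. By Lemma \ref{lem:injective}, $M\setminus S$ has no complete finite volume metric with $K\le-1$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}(2)}
Let $\mathcal Q\subset\mathbb H^4$ be the right-angled $120$-cell. The commutator subgroup of its reflection group is torsion-free of finite index, and so it defines a closed manifold $M$. A Petrie polygon of the dual $600$-cell is a cycle of $30$ distinct vertices $x_1,\dots,x_{30}$ in which any four consecutive vertices span a tetrahedron \cite{Coxeter}. Let $f_1,\dots,f_{15}$ be the $2$-faces of $\mathcal Q$ dual to the disjoint edges $x_{2i-1}x_{2i}$. Two of these faces can meet only at a vertex, where their normal planes are orthogonal, and cyclically consecutive faces do meet. Their translates under the reflection group make up a union of complete planes, which projects to a normal arrangement $S\subset M$.

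Let $W$ be the complement of a thin open neighborhood of $S$. Its boundary is a union of circle bundles, glued along one torus for each crossing. Linking numbers in $\mathbb H^4$ show that the fibers are nontrivial in $\pi_1W$, and that the two fibers at a crossing generate $\Z^2$. In the preimage of $\partial W$ there is a loop that follows $f_1,\dots,f_{15}$ within the interior of $\mathcal Q$. It crosses one of the tori exactly once, so it projects to an essential loop in $\partial W$. But it is contractible in the interior of $\mathcal Q$, which misses all the planes. Lemma \ref{lem:injective} completes the proof. \qed

\end{document}
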